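\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}
\newcommand{\Mat}{\operatorname{M}}
\newcommand{\Mats}{\operatorname{S}}
\newcommand{\Mata}{\operatorname{A}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Vect}{\operatorname{span}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\id}{\operatorname{id}}
\def\F{\mathbb{F}}
\def\bbL{\mathbb{L}}
\def\Fbar{\overline{\mathbb{F}}}
\def\calB{\mathcal{B}}
\def\calC{\mathcal{C}}
\def\calN{\mathcal{N}}
\def\calS{\mathcal{S}}
\def\calV{\mathcal{V}}
\def\calW{\mathcal{W}}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{ex}[theo]{Example}

\title{Optimal affine spaces of non-degenerate bilinear forms}
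\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\F$ be a field with at least five elements. When its characteristic is not $2$, we determine the structure of the largest affine spaces of non-degenerate symmetric bilinear forms over $\F$. Each one splits canonically into an affine space of invertible matrices and an irreducible core. The core is attached to a quadratic algebra, except in dimension $3$, where it can also come from a plane cubic curve with no affine rational point. We also classify the largest affine spaces of symplectic forms when $\F$ is finite, a result which had so far required the size of the field to grow with the dimension.
\end{abstract}

\section{Introduction}

\subsection{The problem}

Let $V$ be a vector space of finite dimension $n$ over a field $\F$, whose algebraic closure is written $\Fbar$. We write $\Mat_n(\F)$, $\Mats_n(\F)$ and $\Mata_n(\F)$ for the spaces of all, of symmetric and of alternating $n$ by $n$ matrices, and we identify bilinear forms with their Gram matrices.

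An affine subspace of one of these three spaces is \textbf{non-degenerate} if all its elements are invertible. It is \textbf{optimal} if, in addition, no non-degenerate affine subspace of the same ambient space has larger dimension. Sets of matrices $\calS$ and $P\calS Q$, with $P$ and $Q$ invertible, are called \textbf{equivalent}, and \textbf{congruent} if $Q=P^T$. Two questions arise:
\begin{itemize}
\item What is the dimension of the optimal spaces?
\item What are the optimal spaces, up to equivalence in $\Mat_n(\F)$, and up to congruence in $\Mats_n(\F)$ and $\Mata_n(\F)$?
\end{itemize}
Over an algebraically closed field, $I_n+\calV$ is non-degenerate exactly when $\calV$ consists of nilpotent matrices, so these questions reduce to Gerstenhaber's problem \cite{Gerstenhaber} and to its structured versions (see \cite{Meshulam}). Over other fields, many more spaces appear. In $\Mat_n(\F)$ the answer is as follows. A matrix $P$ is \textbf{nonisotropic} if $X^TPX\neq0$ for every non-zero column $X$.

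\begin{theo}[Quinlan \cite{Quinlan}, de Seguins Pazzis \cite{givenrank,nonsingular}]\label{wingtheo}
The optimal affine subspaces of $\Mat_u(\F)$ have dimension $\binom u2$. If $|\F|>2$, they are, up to equivalence, the spaces of all block upper-triangular matrices whose $i$-th diagonal block lies in $P_i+\Mata_{n_i}(\F)$, for some list $(P_1,\dots,P_p)$ of nonisotropic matrices. The list of quadratic forms $X\mapsto X^TP_iX$, each taken up to isometry and up to a non-zero scalar factor, is a complete invariant.
\end{theo}

The corresponding problems in $\Mats_n(\F)$ and $\Mata_n(\F)$ are raised by de Seguins Pazzis in section 1.1 of \cite{symplectic}. He solves the alternating one in \cite{alt,symplectic} under the condition $|\F|>n-2$, and leaves the symmetric one open.

For symmetric matrices over algebraically closed fields of characteristic not $2$, the dimension is $\lfloor n^2/4\rfloor$ and there is a single optimal space up to congruence, by work of Meshulam and Radwan \cite{MR}, Kokol Bukov\v{s}ek and Omladi\v{c} \cite{KBO}, and de Seguins Pazzis \cite{SG1}. Rubei \cite{Rubei} obtained the same upper bound over the reals. We know of no description of the optimal symmetric spaces over any field that is not algebraically closed, even the field of real numbers.

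This article deals with the second question. We treat symmetric forms over every field of characteristic not $2$ other than $\F_3$, and alternating forms over every finite field with at least five elements.

\subsection{The main results}

We borrow the following notions from \cite{symplectic}. Let $\calS$ be a non-degenerate affine space of symmetric or alternating forms on $V$. A subspace $U$ of $V$ is \textbf{adapted} if its orthogonal complement $U^\bot$ is the same for all the forms in $\calS$ and includes $U$. We call $\calS$ \textbf{irreducible} if $\{0\}$ is its only adapted subspace, and \textbf{reducible} otherwise.

Given $\calW\subset\Mat_u(\F)$ and a set $\calC$ of symmetric (respectively, alternating) matrices, we denote by $\calW\bullet\calC$ the set of all symmetric (respectively, alternating) matrices of the form
$$\begin{bmatrix}0&0&W\\0&C&?\\ \pm W^T&?&?\end{bmatrix}\quad\text{with $W\in\calW$ and $C\in\calC$.}$$
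We call $\calW$ the \textbf{wing} and $\calC$ the \textbf{core}.

Here are three kinds of spaces of symmetric forms, in characteristic not $2$.
\begin{description}
\item[Type I.] Take symmetric matrices $P_1$ and $P_2$, of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$, such that $P_1\oplus(-P_2)$ is nonisotropic. The space consists of all the matrices $\left[\begin{smallmatrix}P_1&R\\R^T&P_2\end{smallmatrix}\right]$, with $R$ arbitrary.
\item[Type II.] Take a quadratic field extension $\bbL$ of $\F$, an $\bbL$-vector space structure on $V\neq\{0\}$ that extends the given one, and a symmetric $\bbL$-bilinear form $B$ such that $B(x,x)\notin\F$ for all $x\neq0$. The space consists of the forms $\Tr_{\bbL/\F}\circ(B+h)$, where $h$ ranges over the Hermitian forms on $V$.
\item[Type III.] Here $n=3$, and the space is $S_0+\Vect(S_1,S_2)$, where $S_1$ and $S_2$ are linearly independent and the polynomial $\det(S_0+aS_1+bS_2)$ has degree $3$ and no zero in $\F^2$.
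\end{description}

\begin{theo}[Main theorem]\label{maintheo}
Let $\F$ be a field of characteristic not $2$, with $|\F|\geq5$.
\begin{enumerate}[(a)]
\item The optimal affine subspaces of $\Mats_n(\F)$ are, up to congruence, the spaces $\calW\bullet\calC$ in which $\calW$ is optimal in $\Mat_u(\F)$ and $\calC$ is optimal and irreducible in $\Mats_{n-2u}(\F)$. The integer $u$, the equivalence class of $\calW$ and the congruence class of $\calC$ form a complete set of invariants.
\item The irreducible optimal spaces are, up to congruence, the spaces of types I, II and III. No space has two different types.
\item Spaces of type I are classified by the unordered pair of the congruence classes of $P_1$ and $P_2$. Two spaces of type II are congruent if and only if their forms $B$ correspond under a bijection that is semilinear for an $\F$-isomorphism of the fields $\bbL$.
\end{enumerate}
\end{theo}

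\begin{theo}\label{alttheo}
Let $\F$ be a finite field with $|\F|\geq5$, and let $n=2m$. The optimal affine subspaces of $\Mata_n(\F)$ are, up to congruence, the spaces
$$\left\{\begin{bmatrix}0&W\\-W^T&D\end{bmatrix}: W\in\calW,\ D\in\Mata_m(\F)\right\}$$
in which $\calW$ is optimal in $\Mat_m(\F)$. The equivalence class of $\calW$ is a complete invariant.
\end{theo}

Since \cite{symplectic} covers infinite fields, Theorem \ref{alttheo} completes the alternating problem for all fields with at least five elements. We do not treat smaller fields, nor symmetric forms in characteristic $2$.

\begin{ex}
Let $\F=\mathbb{R}$. Types II and III do not occur. Up to congruence, there is one space of type I in each even dimension, and there are two in each odd dimension. By Theorem \ref{wingtheo}, there are $2^{u-1}$ classes of wings of size $u\geq1$, and there is one of size $0$. Summing over $u\leq n/2$, we find exactly $2^{\lceil n/2\rceil}$ congruence classes of optimal affine spaces of real symmetric $n$ by $n$ matrices.
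\end{ex}

\begin{ex}
Over $\mathbb{Q}$, type II occurs in every even dimension: take $\bbL=\mathbb{Q}(\sqrt2)$ and $B(x,x)=\sqrt2\sum x_i^2$. For type III, consider the rational matrices
$$\begin{bmatrix}a&c&b\\c&b&a\\b&a&-2c\end{bmatrix}\quad\text{with } a+b-2c=1.$$
The determinant is $2c^3-a^3-b^3$. These matrices are all invertible because of Euler's theorem that the rational solutions of $a^3+b^3=2c^3$ satisfy $a=b=c$ or $a+b=c=0$. Thus, listing the spaces of type III is a problem on rational points of cubic curves, and we make no attempt to reduce it further.
\end{ex}

Our method comes from de Seguins Pazzis's work on the structured Gerstenhaber problem \cite{SG3}. There, one picks an isotropic vector $x$ and splits the dimension of a nilpotent space $\calV$ into three terms: the dimension of $\calV x$, that of the space of tensors through $x$ that lie in $\calV$, and that of the space induced on $\{x\}^\bot/\F x$. The first two are controlled by orthogonality lemmas that rely on nilpotency.

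We apply the same splitting to affine spaces, choosing the form and the vector so that the tensor term vanishes; a similar choice is made for square matrices in \cite{givenrank}. For an optimal space, the other two terms must then be as large as possible, and we deduce that there is an endomorphism $J$ with $v(z,Jz)=0$ for every vector $z$ and every form $v$ in the direction of the space. This last step is in the spirit of Atkinson's theorem on primitive spaces \cite{Atkinson}. It only involves polynomials of degree at most $5$, which is why the size of $\F$ need not depend on $n$.

The article is laid out as follows.
\begin{itemize}
\item Section \ref{notation} sets the notation, and Section \ref{examples} studies the spaces described above.
\item Section \ref{reduction} carries out the reduction modulo an isotropic vector. The dimension of the optimal spaces is obtained there on the way.
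\item Section \ref{adapted} deals with adapted subspaces, and Section \ref{construction} constructs $J$.
\item Sections \ref{symsection} and \ref{altsection} prove Theorems \ref{maintheo} and \ref{alttheo}, by induction on $n$.
\end{itemize}

\section{Notation and basic lemmas}\label{notation}

\subsection{Forms and tensors}

For the rest of the article, $|\F|\geq5$ and we are in one of two cases.
\begin{itemize}
\item[(S)] The characteristic is not $2$ and $\calB(V)$ is the space of symmetric forms. We set $\delta:=0$ and $f(n):=\lfloor n^2/4\rfloor$.
\item[(A)] The field is finite, $n$ is even and $\calB(V)$ is the space of alternating forms. We set $\delta:=1$ and $f(n):=n(n-2)/4$.
\end{itemize}
In both cases $f(n)=f(n-2)+n-1-\delta$.

The annihilator of $X\subset V$ in the dual space $V^\star$ is written $X^\circ$. For a form $s$ and a vector $x$, we put $sx:=s(x,-)\in V^\star$. For $\varphi,\psi\in V^\star$, the \textbf{tensor} $\varphi*\psi:=\varphi\otimes\psi+(-1)^\delta\psi\otimes\varphi$ belongs to $\calB(V)$, and
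$$(\varphi*\psi)z=\varphi(z)\,\psi+(-1)^\delta\psi(z)\,\varphi .$$
If $\varphi\neq0$, then $\varphi*V^\star$ is the set of forms in $\calB(V)$ that vanish on $\Ker\varphi\times\Ker\varphi$.

The letter $\calS$ always denotes a non-degenerate affine subspace of $\calB(V)$, and $\calV$ its direction. Non-degeneracy means that
\begin{equation}\label{basic}
sx\notin\calV x\quad\text{for all $s\in\calS$ and all $x\in V\setminus\{0\}$.}
\end{equation}
For $x,y\in V$, we write $[x,y]$ for the linear form $v\mapsto v(x,y)$ on $\calV$, and we set
$$\calV_x:=\{v\in\calV: vx=0\},\qquad \Gamma(x):=\{y\in V:[x,y]=0\}.$$
Thus $\calV x=\Gamma(x)^\circ$. By \eqref{basic}, every $x\neq0$ satisfies $\dim\calV x\leq n-1-\delta$, that is $\dim\Gamma(x)\geq1+\delta$. We call $x$ \textbf{regular} if equality holds.

\begin{lemma}\label{tensorlemma}
Let $\Psi$ be a subspace of $V^\star$, and let $\chi\in\Psi$ satisfy $\chi*\Psi\subset\calV$. If $\chi(z)\neq0$, then $\calV z$ includes $\Psi\cap\{z\}^\circ$, and in case (S) it includes $\Psi$. In particular $\Psi\neq V^\star$ if $\chi\neq0$.
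\end{lemma}

\begin{proof}
We have $(\chi*\psi)z=\chi(z)\psi$ whenever $\psi(z)=0$, and $(\chi*\chi)z=2\chi(z)\chi$ in case (S). The last statement follows from \eqref{basic}.
\end{proof}

\subsection{Three lemmas on polynomials}

Recall that a non-zero homogeneous polynomial of degree at most $|\F|$ takes a non-zero value on $V$. Call $G\subset V$ \textbf{thick} if no non-zero homogeneous polynomial of degree at most $3+\delta$ vanishes on $G$. A thick set spans $V$.

\begin{lemma}\label{thicklemma}
\begin{enumerate}[(a)]
\item If $\kappa$ is a non-zero homogeneous polynomial of degree $2-\delta$, then $\{z:\kappa(z)\neq0\}$ is thick.
\item The inverse image of a thick set under a linear surjection is thick.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), multiply by $\kappa$, which gives a polynomial of degree at most $5$. For (b), write the surjection as $(z,w)\mapsto z$ and expand the polynomial in the coordinates of $w$. Since $3+\delta<|\F|$, each coefficient vanishes on the given thick set, and hence is zero.
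\end{proof}

\begin{lemma}\label{divisionlemma}
Let $\alpha$ be a homogeneous polynomial map and $\beta$ a linear map, from $V$ to a common vector space, with $\alpha\wedge\beta=0$ as a polynomial. Assume that $\rk\beta\geq2$, or that $\rk\beta=1$ and $\alpha$ is divisible by an equation of $\Ker\beta$. Then $\alpha=\mu\beta$ for some homogeneous polynomial $\mu$.
\end{lemma}

\begin{proof}
Let $a_i$ and $\ell_i$ be the coordinates of $\alpha$ and $\beta$, with $\ell_1\neq0$. Then $a_i\ell_1=a_1\ell_i$ for all $i$. Either assumption shows that $\ell_1$ divides $a_1$, and we take $\mu=a_1/\ell_1$.
\end{proof}

\begin{lemma}\label{pencillemma}
Let $P_0$ and $P_1$ be linear maps on a space $N$ of dimension at most $2$. If $P_0+tP_1$ is non-injective for three values of $t$, then there are $y\neq0$ and $y'$ in $N$ such that $(P_0+tP_1)(y+ty')=0$ identically.
\end{lemma}

\begin{proof}
The minors of order $\dim N$ have degree at most $2$, so they vanish identically. Cramer's rule over $\F(t)$ gives a non-zero solution of degree at most $1$. If its constant term is zero, divide it by $t$.
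\end{proof}

\section{Examples of spaces with maximal dimension}\label{examples}

\subsection{Cores and wings}

If $\calW\subset\Mat_u(\F)$ and $\calC$ are non-degenerate affine spaces, so is $\calW\bullet\calC$. Its dimension is
$$\dim\calW+\dim\calC+u(n-2u)+\tbinom{u+1-\delta}{2},$$
and we have the identity
\begin{equation}\label{count}
\tbinom u2+f(n-2u)+u(n-2u)+\tbinom{u+1-\delta}{2}=f(n).
\end{equation}
Taking $u=\lfloor n/2\rfloor$ and for $\calW$ the upper unitriangular matrices, we obtain a non-degenerate space of dimension $f(n)$.

\subsection{Spaces of types I and II}\label{quadsection}

Assume that we are in case (S) and that $n\geq2$. Let $J\in\End(V)$ satisfy $J^2=\lambda\id$ with $\lambda\neq0$, and set
$$\calN_J:=\{v\in\calB(V): v(x,Jx)=0\text{ for all }x\in V\}.$$
Over $\Fbar$, the space $V$ is the sum of two eigenspaces of $J$, of dimensions $a$ and $b$, and $\calN_J$ consists of the forms that vanish on each of them. Hence $\dim\calN_J=ab\leq f(n)$. We call $J$ \textbf{balanced} if equality holds, that is if $|a-b|\leq1$.

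Let $J$ be balanced. If $x\neq0$ is not an eigenvector, the forms of $\calN_J$ that annihilate $x$ make up a space of dimension $(a-1)(b-1)$. Hence $\dim\calN_Jx=n-1$, and
\begin{equation}\label{NJ}
\calN_Jx=\{Jx\}^\circ .
\end{equation}
If $x$ is an eigenvector, then $\dim\calN_Jx$ is $a$ or $b$. Applying \eqref{NJ} over $\Fbar$ and then Lemma \ref{divisionlemma}, we see that $\calN_J$ determines $J$ up to a scalar.

\begin{prop}\label{quadprop}
For $n\geq2$, the non-degenerate affine spaces with direction $\calN_J$ for some balanced $J$ are, up to congruence, the spaces of types I and II. They are irreducible, the two types are disjoint, and point (c) of Theorem \ref{maintheo} holds.
\end{prop}

\begin{proof}
Every coset of $\calN_J$ contains exactly one form $s$ for which $J$ is selfadjoint. The quadratic form $Q(x):=s(x,Jx)$ depends only on the coset. If $Q$ is nonisotropic, the coset is clearly non-degenerate. Conversely, if the coset is non-degenerate, \eqref{basic} and \eqref{NJ} show that $Q$ vanishes at no non-zero vector other than eigenvectors of $J$.

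Suppose that $\lambda$ is not a square. Then $J$ has no eigenvector and $\bbL:=\F[J]$ is a field. The space $\calN_J$ consists of the traces of the Hermitian forms, and $s=\Tr_{\bbL/\F}\circ B$ for a unique symmetric $\bbL$-bilinear form $B$. Moreover $Q(x)=\Tr_{\bbL/\F}(J\,B(x,x))$ is zero if and only if $B(x,x)\in\F$. This gives type II.

Suppose that $\lambda$ is a square, and scale $J$ so that $\lambda=1$. Then $s=P_1\oplus P_2$ along the eigenspaces, and $Q=P_1\oplus(-P_2)$. If the coset is non-degenerate, then $P_1$ and $P_2$ are invertible and take no common value on non-zero vectors. An invertible isotropic symmetric matrix takes every value on non-zero vectors, so $P_1$ and $P_2$ are nonisotropic, and then so is $Q$. This gives type I.

The coset determines $\F J$, and hence $\F[J]$ and $s$. This proves point (c) and separates the two types.

Finally, let $x$ be a non-zero vector of an adapted subspace $U$. Then $\calS x$ lies in $(U^\bot)^\circ$ and avoids $0$, so $\dim\calV x\leq\dim U-1<\lfloor n/2\rfloor$. We have seen that this never happens for $\calV=\calN_J$.
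\end{proof}

\subsection{Spaces of type III}

A space of type III is a non-degenerate affine plane of ternary symmetric forms whose direction contains a non-degenerate form. It is irreducible, because an adapted line would be annihilated by all the forms in $\calV$. It does not have type I, because for $n=3$ the forms in $\calN_J$ are degenerate.

Such spaces exist if and only if $\F$ has an extension $\mathbb{K}$ of degree $3$. Indeed, if $s\in\calS$ and $v\in\calV$ is non-degenerate, then $\det(s+tv)$ is an irreducible cubic. Conversely, take a non-zero $\F$-linear form $\tau$ on $\mathbb{K}$, and the forms $(x,y)\mapsto\tau(axy)$ with $a$ in an affine plane of $\mathbb{K}$ that avoids $0$.

\section{Reduction modulo an isotropic vector}\label{reduction}

An \textbf{isotropic pair} is a pair $(s,x)$ with $s\in\calS$, $x\neq0$ and $s(x,x)=0$. In case (S), one exists as soon as $\calV\neq\{0\}$: choose $v\in\calV$ and $x$ with $v(x,x)\neq0$, and adjust $s$ by a multiple of $v$.

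Given an isotropic pair, set $\varphi:=sx$ and $H:=\Ker\varphi$. The orthogonal complement of $x$ is $H$ for every form in $s+\calV_x$. These forms therefore induce a non-degenerate affine space $\calS'$ on $H/\F x$, which we call the \textbf{reduced space}. If $\calV'$ denotes its direction, then, as in \cite{SG3},
\begin{equation}\label{split}
\dim\calV=\dim\calV x+\dim\bigl(\calV_x\cap(\varphi*V^\star)\bigr)+\dim\calV'.
\end{equation}
We call the pair \textbf{free} if $\calV\cap(\varphi*V^\star)=\{0\}$.

\begin{prop}\label{freeprop}
If $\calS$ has an isotropic pair, then it has a free one.
\end{prop}

\begin{proof}[Proof in case (A)]
Set $q:=|\F|$. We count the pairs $(\varphi,z)$ of non-zero elements of $V^\star$ and $V$ such that $\varphi\in\calV z$. Each $z$ occurs in at most $q^{n-2}-1$ of them. If there is no free pair, then for every $\varphi\neq0$ there is $\psi\notin\F\varphi$ with $\varphi*\psi\in\calV$. Hence $\varphi\in\calV z$ for all $z\in\Ker\varphi\setminus\Ker\psi$, and $\varphi$ occurs in at least $q^{n-1}-q^{n-2}\geq q^{n-2}$ pairs. This is a contradiction.
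\end{proof}

\begin{proof}[Proof in case (S)]
We use induction on $n$. Call an isotropic pair $(s,z)$ \emph{clean} if $sz\otimes sz\notin\calV$. Clean pairs exist. Indeed, take $s\in\calS$ and $s$-isotropic vectors $z,z'$ with $s(z,z')=1$. The form $sz\otimes sz+sz'\otimes sz'$ maps $z+z'$ to $s(z+z')$, so it is not in $\calV$.

\medskip\noindent\textbf{Case 1: The reduced space of some clean pair $(s,z)$ has an isotropic pair.}

Set $\theta:=sz$. By induction the reduced space has a free pair. After changing $s$ within $s+\calV_z$, we may assume that this pair is induced by $(s,x)$, with $x\in\Ker\theta$. For every $c\in\F$, the pair $(s,x+cz)$ is isotropic, and its linear form $\varphi_c:=sx+c\theta$ vanishes at $z$.

As $\theta\notin\calV z$, at most one $c$ satisfies $\varphi_c\in\calV z$. As $\theta*\theta\notin\calV$, at most one $c$ satisfies $\varphi_c*\theta\in\calV$. Choose $c$ that satisfies neither, and suppose that $\varphi_c*\psi\in\calV$. Evaluating at $z$ gives $\psi(z)=0$, so $\varphi_c*\psi\in\calV_z$. Since the reduced pair is free, $\psi$ vanishes on $\Ker\theta$. Hence $\psi\in\F\theta$, and so $\psi=0$. The pair $(s,x+cz)$ is free.

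\medskip\noindent\textbf{Case 2: No such clean pair exists.}

Assume that no pair is free. Let $(s,z)$ be any clean pair, and set $\theta:=sz$. Its reduced space has direction zero, so $\calV_z\subset\theta*V^\star$. There is also some $\psi\neq0$ such that $v_1:=\theta*\psi\in\calV$. Cleanness gives $\psi\notin\F\theta$, and \eqref{basic} gives $\psi(z)=0$. Thus $v_1\in\calV_z$.

We claim that $\calV z\cap\{z\}^\circ=\{0\}$. Suppose that $v\in\calV$ satisfies $vz\neq0$ and $v(z,z)=0$. For $c\in\F$, the pairs $(s+cv,z)$ are isotropic, and their linear forms $\theta_c:=\theta+c\,vz$ are pairwise non-proportional. They are all clean, because for $c\neq0$ the form $\theta_c\otimes\theta_c$ annihilates $z$ and is not in $\theta*V^\star$. Hence $v_1\in\theta_c*V^\star$ for all $c$. A non-zero quadratic form cannot have three non-proportional linear factors, and the claim follows. It holds for every clean pair.

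Now write $\psi=sy$. Then $y\in\Ker\theta\setminus\F z$, so $\psi(y)=s(y,y)\neq0$ by the assumption of Case 2. Thus $s$ is non-degenerate on $\Ker\psi$, which contains $z$. We can therefore find an $s$-isotropic vector $z'\in\Ker\psi$ with $\theta(z')=1$. Then $v_1z'=\psi$ is a non-zero element of $\calV z'\cap\{z'\}^\circ$.

By the claim, none of the isotropic pairs $(s+cv_1,z')$ is clean. So $(sz'+c\psi)\otimes(sz'+c\psi)\in\calV$ for all $c$, and taking $c=0,1,-1$ yields $\psi\otimes\psi\in\calV$. Evaluating at $y$ gives $sy\in\calV y$, which contradicts \eqref{basic}.
\end{proof}

\begin{prop}\label{boundprop}
The optimal spaces have dimension $f(n)$. If $\calS$ is optimal and $n\geq2$, there is an isotropic pair $(s,x)$ such that $x$ is regular and the reduced space is optimal.
\end{prop}

\begin{proof}
We may assume that $n\geq2$ and that $\calS$ has an isotropic pair, since otherwise $\calV=\{0\}$. For a free pair, \eqref{split} and induction give
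$$\dim\calV\leq(n-1-\delta)+f(n-2)=f(n).$$
This value is attained by Section \ref{examples}. Equality forces both terms to be maximal.
\end{proof}

\section{Adapted subspaces and regular vectors}\label{adapted}

In this section, $\calS$ is optimal.

\subsection{The decomposition along an adapted subspace}

\begin{lemma}\label{decomplemma}
Let $U$ be adapted. In a basis compatible with $U\subset U^\bot\subset V$, we have $\calS=\calW\bullet\calC$ with $\calW$ and $\calC$ optimal. In particular $(U^\bot)^\circ*U^\circ\subset\calV$. The adapted subspaces that include $U$ are the inverse images of the subspaces of $U^\bot/U$ that are adapted to $\calC$.
\end{lemma}

\begin{proof}
The blocks $W$ and $C$ of the elements of $\calS$ range over non-degenerate affine spaces $\calW$ and $\calC$, and $\calS\subset\calW\bullet\calC$. By Theorem \ref{wingtheo}, Proposition \ref{boundprop} and \eqref{count}, this is an equality and both spaces are optimal. The other statements follow directly.
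\end{proof}

\begin{lemma}\label{chainlemma}
Let $U$ and $U'$ be adapted, with $U'\not\subset U$. Then $U\cap U'$ has codimension at most $\delta$ in $U$.
\end{lemma}

\begin{proof}
Fix $s\in\calS$ and $x\in U'\setminus U$. Choose $\psi\in U^\circ$ with $\psi(x)=1$. Let $\chi\in sU=(U^\bot)^\circ$. If $\chi(x)=0$, then $\chi=(\psi*\chi)x\in\calV x$. If $\chi(x)\neq0$ and we are in case (S), then $\chi\in\calV x$ thanks to $\chi*\chi$. On the other hand, $\calV x\subset(U'^\bot)^\circ=sU'$.
\end{proof}

\subsection{A criterion for reducibility}

\begin{prop}\label{reducprop}
Let $J\in\End(V)$ have rank $u$, with $1\leq u\leq n/2$. If $[z,Jz]=0$ for all $z$, then $U:=\im J$ is adapted. In particular, if $n\geq2$ and some non-zero vector is annihilated by all the forms in $\calV$, then $\calS$ is reducible.
\end{prop}

\begin{proof}
For $v\in\calV$, the form $(a,b)\mapsto v(a,Jb)$ is alternating and its radical includes $\Ker J$. Hence $\calV_U:=\{v\in\calV: vU=0\}$ has codimension at most $\binom u2$ in $\calV$. We view $\calV_U$ as a subspace of $\calB(V/U)$.

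Fix $s\in\calS$, and take orthogonal complements with respect to $s$. The space $E:=U^\bot/(U\cap U^\bot)$ embeds in $V/U$. Its dimension $w$ satisfies $w\geq n-2u$, with equality if and only if $U\subset U^\bot$. All the forms in $s+\calV_U$ give the same complement $U^\bot$, so they induce non-degenerate forms on $E$. Consequently, the image of $\calV_U$ under the surjection $\calB(V/U)\to\calB(E)$ has codimension at least
$$g(w):=\dim\calB(E)-f(w)=\begin{cases}\lfloor(w+1)^2/4\rfloor&\text{in case (S),}\\ w^2/4&\text{in case (A).}\end{cases}$$
Therefore
$$f(n)=\dim\calV\leq\tbinom u2+\dim\calB(V/U)-g(w).$$
By \eqref{count}, the right-hand side equals $f(n)$ for $w=n-2u$, and $g$ is strictly increasing. It follows that $U\subset U^\bot$, and that $\calV_U$ includes the kernel of $\calB(V/U)\to\calB(E)$. So, for every $s\in\calS$,
$$sU\subset U^\circ\quad\text{and}\quad (sU)*U^\circ\subset\calV_U.$$

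Suppose that $s'U\neq sU$ for some $s'\in\calS$. Some $\chi\in s'U$ then induces a non-zero linear form $\overline\chi$ on $E=U^\bot/U$. The direction of the non-degenerate space induced on $E$ by $s+\calV_U$ includes $\overline\chi*E^\star$, which contradicts Lemma \ref{tensorlemma}. So $sU$ does not depend on $s$, and $U$ is adapted.

For the last statement, take $J$ of rank $1$ with range spanned by the given vector.
\end{proof}

\subsection{The set of regular vectors}

Let $G(\calS)$ be the set of regular vectors $z$, subject to the additional condition $[z,z]\neq0$ in case (S).

\begin{lemma}\label{regularlemma}
If $n\geq2$ and $\calS$ is reducible or has type I, II or III, then $G(\calS)$ is thick.
\end{lemma}

\begin{proof}
Suppose that $U\neq\{0\}$ is adapted, of dimension $u$. Choose a basis in which the wing has the form given in Theorem \ref{wingtheo}, and let $\chi\in(U^\bot)^\circ$ be the last coordinate. Let $\chi(z)\neq0$. The shape of the wing shows that the restrictions to $U$ of the elements of $\calV z$ form a space of dimension $u-1$. By Lemmas \ref{decomplemma} and \ref{tensorlemma}, $\dim(\calV z\cap U^\circ)\geq n-u-\delta$. So $z$ is regular. In case (S), we also have $\chi*\chi\in\calV$, so $[z,z]\neq0$. Now apply Lemma \ref{thicklemma}(a) to $\chi^{2-\delta}$.

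For types I and II, take $v\neq0$ in $\calV=\calN_J$. If $v(z,z)\neq0$, then $z$ is not an eigenvector of $J$, so it is regular by \eqref{NJ}. Lemma \ref{thicklemma}(a) applies again.

For type III, write $\calV=\Vect(v_0,v_1)$ with $v_0$ non-degenerate. A non-zero vector outside $G(\calS)$ is an eigenvector of the non-scalar endomorphism $v_0^{-1}v_1$, or is isotropic for both $v_0$ and $v_1$.

If some eigenspace is a plane $\Ker\chi$, then $\chi\otimes\chi\in\calV$. All the excluded vectors then lie in this plane and in at most one further line, and Lemma \ref{thicklemma}(a) applies.

Otherwise, at most $3+4$ points of the projective plane are excluded. Through a point of $G(\calS)$ there pass at least six lines, and at least four of them carry at most two excluded points. Each of these four has at least four points in $G(\calS)$. A homogeneous polynomial of degree at most $3$ that vanishes on $G(\calS)$ is thus divisible by the equations of four distinct lines, so it is zero.
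\end{proof}

\section{Construction of an annihilating endomorphism}\label{construction}

\begin{prop}\label{keyprop}
Let $\calS$ be optimal, with $n\geq4+2\delta$. Assume that no non-zero vector is annihilated by all the forms in $\calV$, and that $G(\calS')$ is thick for every optimal space $\calS'$ in dimension $n-2$. Then there is a non-scalar $J\in\End(V)$ such that:
\begin{enumerate}[(i)]
\item $[z,Jz]=0$ for all $z\in V$;
\item for all $x,z$ in $V\otimes\Fbar$, the vectors $x,Jx,J^2x,Jz$, together with $z$ in case (A), are linearly dependent.
\end{enumerate}
\end{prop}

The proof takes up the whole section. Take a pair $(s,x)$ as in Proposition \ref{boundprop}, with $H=\Ker(sx)$ and reduced space $\calS'$. By \eqref{basic}, $\Gamma(x)\not\subset H$. Choose $y_0\in\Gamma(x)\setminus H$ so that the linear map
$$\beta: z\in V\mapsto[z,y_0]\in\calV^\star$$
has the least possible rank. Our assumptions give $\beta\neq0$. Since $x$ is regular, $\Gamma(x)$ equals $\F y_0$ in case (S) and $\Vect(x,y_0)$ in case (A).

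Let $\pi:V\to H/\F x$ extend the canonical projection, with $\pi(y_0)=0$. The set $G:=\pi^{-1}(G(\calS'))$ is thick in $V$, and $G\cap H$ is thick in $H$. For $z\in V$, set
$$N_z:=\{y\in V: v(z,y)=0\text{ for all }v\in\calV_x\}.$$
This space contains $x$, and it contains $z$ in case (A). It also includes $\Gamma(x+tz)$ for all $t\in\F\setminus\{0\}$.

\begin{claim}\label{claim1}
Every form in $\calV_x$ annihilates $y_0$. For all $z\in G$, we have $y_0\in N_z$ and $\dim N_z\leq3+\delta$.
\end{claim}

\begin{proof}
First, let $z\in G$ satisfy $d:=\dim N_z\leq3+\delta$. Consider the linear maps
$$y\in N_z\mapsto[x+tz,y]\in\calV^\star .$$
For each $t\neq0$, the kernel has dimension at least $1+\delta$. The minors of order $d-\delta$ are polynomials in $t$ of degree at most $3$ with at least four roots, so they also vanish at $t=0$. Hence $\dim(N_z\cap\Gamma(x))\geq1+\delta$, which gives $y_0\in N_z$.

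Now let $z\in G\cap H$. Since $\pi(z)$ is regular for $\calS'$, the restrictions to $H$ of the elements of $\calV_xz$ form a space of dimension $n-3-\delta$. Thus $\dim N_z\leq3+\delta$, and $y_0\in N_z$. These vectors $z$ span $H$, so $v(H,y_0)=0$ for all $v\in\calV_x$.

It follows that the restriction of $\calV_xz$ to $H$ depends only on $\pi(z)$. The same argument then applies to every $z\in G$, and $G$ spans $V$.
\end{proof}

\begin{claim}\label{claim2}
For every $z\in G$, there is $y_1\in V$ such that $[x+tz,y_0+ty_1]=0$ identically in $t$.
\end{claim}

\begin{proof}
\emph{Case (S).} By Claim \ref{claim1} and the definition of $G(\calS')$, some $v\in\calV_x$ satisfies $v(z,z)\neq0$. So $z\notin N_z$. Set
$$N:=\{y\in N_z:\ [z,y]=[x,y']\text{ for some }y'\in N_z\}.$$
If $x\in N$, then $z-y'\in\Gamma(x)\subset N_z$ for some $y'\in N_z$, which is false. Hence $\dim N\leq2$. Moreover $N$ includes $\Gamma(x+tz)$ for all $t\neq0$. Lemma \ref{pencillemma} yields $y\neq0$ and $y'$ with $[x+tz,y+ty']=0$. Then $y\in\Gamma(x)=\F y_0$, and we rescale.

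\emph{Case (A).} The vectors $x,z,y_0$ are linearly independent. Choose a complement $N$ of $\Vect(x,z)$ in $N_z$ that contains $y_0$, so that $\dim N\leq2$. As $z\notin\Gamma(x)$, we can write $\calV=\calV_1\oplus\F v_1$, where $v_1(x,z)=1$ and the forms in $\calV_1$ vanish at $(x,z)$.

For $t\neq0$, the space $\Gamma(x+tz)$ has dimension at least $2$ and does not contain $z$. It therefore contains a vector with a non-zero component in $N$, and this component is orthogonal to $x+tz$ for every form in $\calV_1$. Lemma \ref{pencillemma} yields $y\neq0$ and $y'$ in $N$ such that $v(x+tz,y+ty')=0$ for all $v\in\calV_1$. Writing $v_1(x+tz,y+ty')=c_0+c_1t+c_2t^2$, we get
$$\bigl[x+tz,\ (y-c_0z)+t(y'-c_1z+c_2x)\bigr]=0 .$$
In particular $y-c_0z\in\Vect(x,y_0)$. This forces $c_0=0$ and $y\in\F y_0$, and we rescale.
\end{proof}

The range of $y\mapsto[x,y]$ is the annihilator of $\calV_x$ in $\calV^\star$, and by Claim \ref{claim1} it includes the range of $\beta$. So there is $T\in\End(V)$, vanishing on $\Ker\beta$, such that
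$$[x,Tz]=-\beta(z)\quad\text{for all }z\in V.$$
Set $\alpha(z):=[z,Tz]$, which is a quadratic map. In Claim \ref{claim2} we have $y_1-Tz\in\Gamma(x)$ and $[z,y_1]=0$. Hence
\begin{equation}\label{dependence}
\alpha(z)\in\{[z,y]: y\in\Gamma(x)\}\quad\text{for all }z\in G.
\end{equation}

\begin{claim}\label{claim3}
There is a linear map $M:V\to\Gamma(x)$ such that $\alpha(z)=[z,Mz]$ for all $z\in V$.
\end{claim}

\begin{proof}
\emph{Case (S).} The cubic map $\alpha\wedge\beta$ vanishes on $G$ by \eqref{dependence}, so it is zero. If $\beta$ has rank $1$, an equation of $\Ker\beta$ divides $T$, and hence $\alpha$. By Lemma \ref{divisionlemma}, $\alpha=\mu\beta$ for a linear form $\mu$, and we take $Mz:=\mu(z)y_0$.

\emph{Case (A).} Set $\beta'(z):=[z,x]$, a linear map of rank $n-2\geq4$. The quartic map $\alpha\wedge\beta\wedge\beta'$ vanishes on $G$, so it is zero. It suffices to find linear forms $\mu,\mu'$ such that $\alpha=\mu\beta+\mu'\beta'$.

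Suppose that $\beta$ has rank $1$, and write $\beta(z)=\ell(z)\beta_0$. Then $Tz=\ell(z)a$ for some $a\in V$, and $\alpha=\ell\gamma$ with $\gamma(z):=[z,a]$. Modulo $\F\beta_0$, we have $\gamma\wedge\beta'=0$ and $\beta'$ has rank at least $3$. By Lemma \ref{divisionlemma}, $\gamma=c\beta'+\mu\beta_0$ for a scalar $c$ and a linear form $\mu$. Hence $\alpha=\mu\beta+c\ell\beta'$.

Otherwise, by the choice of $y_0$, the map $\beta+c\beta'$ has rank at least $2$ for all $c\in\F$. The same holds for $c\in\Fbar\setminus\F$: if it failed for $c$, it would fail for a distinct conjugate of $c$, and $\beta'$ would have rank at most $2$. Moreover, this rank is at least $4$ for all but finitely many $c$.

Over $\Fbar$, the zero set of $\beta\wedge\beta'$ is the union of $\Ker\beta'$ and of the kernels of the maps $\beta+c\beta'$. It thus has codimension at least $2$, and the coordinates of $\beta\wedge\beta'$ are coprime. Write $\alpha=\mu\beta+\mu'\beta'$ with rational functions $\mu$ and $\mu'$. The identities $\alpha\wedge\beta'=\mu\,\beta\wedge\beta'$ and $\beta\wedge\alpha=\mu'\,\beta\wedge\beta'$ show that $\mu$ and $\mu'$ are linear forms.
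\end{proof}

Set $J:=T-M$, which satisfies (i). We have $[x,Jz]=-[z,y_0]$ for all $z$. If $J$ were scalar, all the forms in $\calV$ would annihilate a vector of $y_0+\F x$, which is excluded.

It remains to prove (ii). We extend scalars to $\Fbar$ and let $x$ and $z$ vary. Polarizing (i) gives $v(a,Jb)=\pm v(Ja,b)$ for all $v\in\calV$. Consequently, the vectors listed in (ii) are all annihilated by $\calV_xz$.

By Claim \ref{claim1}, the map $v\mapsto(vx,vz)$ has rank at least $2n-4-2\delta$ for one pair $(x,z)$, and hence on a dense open set of pairs. When $x$ and $Jx$ are linearly independent, (i) gives $\dim\calV x\leq n-1-\delta$. So $\dim\calV_xz\geq n-3-\delta$ on a dense open set. There, the $4+\delta$ vectors of (ii) lie in a space of dimension at most $3+\delta$. Linear dependence is a closed condition, and Proposition \ref{keyprop} follows.

\section{Optimal spaces of symmetric forms}\label{symsection}

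We now prove Theorem \ref{maintheo}, so we are in case (S).

\subsection{The irreducible spaces}

By Section \ref{examples} and Proposition \ref{boundprop}, the spaces of types I, II and III are optimal and irreducible, the types are disjoint, and point (c) holds. All of this is trivial for $n\leq1$, where every optimal space has type I.

Conversely, let $\calS$ be optimal and irreducible, with $n\geq2$. We show by induction on $n$ that it has one of the three types. By Proposition \ref{reducprop}, the forms in $\calV$ annihilate no common non-zero vector.

Unless $\calS$ has type III, we will find $J$ such that $J^2=\lambda\id$, $\lambda\neq0$ and $\calV\subset\calN_J$. Since $\dim\calN_J\leq f(n)$, the endomorphism $J$ is then balanced and $\calV=\calN_J$, and Proposition \ref{quadprop} completes the proof.

\medskip\noindent\textbf{Case 1: $n=2$.}

Here $\calV=\F v$ with $v$ non-degenerate. Choose $J$ so that $(a,b)\mapsto v(a,Jb)$ is a non-zero alternating form. Then $J$ is invertible and skew-adjoint for $v$. It has trace zero, so $J^2$ is a non-zero scalar.

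\medskip\noindent\textbf{Case 2: $n=3$.}

Assume that $\calS$ does not have type III, so that the determinant vanishes identically on the plane $\calV$. Two forms of rank $1$ annihilate a common non-zero vector, so $\calV=\Vect(v_1,v_2)$ for some $v_1$ of rank $2$. Let $e$ span the radical of $v_1$.

The coefficient of $a^2b$ in $\det(av_1+bv_2)$ shows that $v_2(e,e)=0$, whereas $\ell:=v_2e$ is non-zero. Take a basis $(e_1,e_2,e)$ with $\ell(e_1)=1$ and $\ell(e_2)=0$. In this basis,
$$\det(av_1+bv_2)=-b^2\bigl(a\,v_1(e_2,e_2)+b\,v_2(e_2,e_2)\bigr).$$
So $v_1$ and $v_2$ vanish on $\Ker\ell\times\Ker\ell$. Hence $\calV=\ell*\{x\}^\circ$ for some $x\neq0$. We have $\ell(x)\neq0$, since otherwise $\calV x=\{0\}$. Take $J$ equal to $\id$ on $\F x$ and to $-\id$ on $\Ker\ell$.

\medskip\noindent\textbf{Case 3: $n\geq4$.}

The induction hypothesis and Lemma \ref{regularlemma} allow us to apply Proposition \ref{keyprop}. By Proposition \ref{reducprop}, the resulting endomorphism $J$ has rank greater than $n/2$, and hence at least $3$.

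Suppose that its minimal polynomial has degree at least $3$. Over $\Fbar$, the vectors $x,Jx,J^2x$ are then linearly independent for all $x$ in a dense open set, and (ii) gives $\im J\subset\Vect(x,Jx,J^2x)$. Thus $\im J$ has dimension $3$ and contains all these vectors $x$. This is absurd because $n\geq4$.

Therefore $J^2=\rho J+\lambda\id$ for some scalars $\rho$ and $\lambda$. For $v\in\calV$, the form
$$(a,b)\mapsto\rho\,v(a,Jb)=v(a,J^2b)-\lambda\,v(a,b)$$
is both alternating and symmetric, so it is zero. The forms in $\calV$ do not all annihilate $\im J$, and hence $\rho=0$. Finally $\lambda\neq0$, because $\rk J>n/2$. This proves point (b).

\subsection{The decomposition and its uniqueness}

Let $\calS$ be optimal. By Lemma \ref{chainlemma}, its adapted subspaces are totally ordered by inclusion. By Lemma \ref{decomplemma}, each adapted subspace $U$ gives a decomposition $\calW\bullet\calC$ with optimal wing and core, and $\calC$ is irreducible exactly when $U$ is the greatest adapted subspace.

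For this $U$, the wing represents the pairings induced on $U\times V/U^\bot$, and the core represents the forms induced on $U^\bot/U$. Their classes therefore depend only on the congruence class of $\calS$. Conversely, replacing $\calW$ with an equivalent space and $\calC$ with a congruent one amounts to a block-diagonal change of basis. All the spaces listed in (a) are optimal by \eqref{count}. This completes the proof of Theorem \ref{maintheo}.

\section{Optimal spaces of alternating forms over finite fields}\label{altsection}

We finally prove Theorem \ref{alttheo}, so we are in case (A). Recall that every quadratic form in at least three variables over a finite field has a non-trivial zero.

\subsection{The inductive proof}

We show that every optimal space $\calS$ with $n\geq2$ is reducible. For $n=2$, every line is adapted.

For $n=4$, the linear span of $\calS$ has dimension $3$, and so does its annihilator in $\Lambda^2V$. The Pl\"ucker quadratic form has a non-trivial zero $a\wedge b$ in this annihilator. The plane $\Vect(a,b)$ is then its own orthogonal complement for every form in $\calS$, so it is adapted.

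Let $n\geq6$, and suppose that $\calS$ is irreducible. By Proposition \ref{reducprop}, the induction hypothesis and Lemma \ref{regularlemma}, we can apply Proposition \ref{keyprop}. For $c\in\F$, the non-zero endomorphism $J-c\id$ also satisfies (i), so Proposition \ref{reducprop} gives
\begin{equation}\label{bigrank}
\rk(J-c\id)>n/2\quad\text{for all }c\in\F.
\end{equation}

Suppose that the minimal polynomial of $J$ has degree at least $3$. Over $\Fbar$, choose $x$ such that $X:=\Vect(x,Jx,J^2x)$ has dimension $3$. By (ii), the vectors $z$ and $Jz$ are linearly dependent modulo $X$ for all $z$. Lemma \ref{divisionlemma} gives $c\in\Fbar$ with $\im(J-c\id)\subset X$, so $\rk(J-c\id)\leq3\leq n/2$. By \eqref{bigrank}, $c\notin\F$. Then $c$ and a distinct conjugate of it both have eigenspaces of dimension at least $n/2$. This forces the minimal polynomial to have degree $2$, a contradiction.

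The minimal polynomial of $J$ therefore has degree $2$. It is irreducible, since $(J-a\id)(J-b\id)=0$ with $a,b\in\F$ would contradict \eqref{bigrank}. Over $\Fbar$, the space $V$ is the sum of two conjugate eigenspaces $V_1$ and $V_2$ of dimension $n/2$. By (i), they are orthogonal to one another for every form in $\calV$. As $2\binom{n/2}{2}=f(n)$, we obtain
$$\calV\otimes\Fbar=\calB(V_1)\oplus\calB(V_2).$$

Every non-zero $z\in V$ has non-zero components in both eigenspaces. Hence $\dim\calV z=n-2$, and $\calV z=\{z,Jz\}^\circ$. Given $s\in\calS$, \eqref{basic} now shows that the quadratic form $z\mapsto s(z,Jz)$ has no non-trivial zero. This is impossible, so $\calS$ is reducible.

\subsection{Conclusion}

Let $\calS$ be optimal and let $U$ be a maximal adapted subspace. By Lemma \ref{decomplemma}, the core is optimal and irreducible, so $U^\bot=U$ by what we have just proved. Thus $\calS$ has the form stated in Theorem \ref{alttheo}. Conversely, those spaces are optimal by \eqref{count}, and equivalent wings give congruent spaces.

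It remains to compare the wings attached to two distinct adapted subspaces $U$ and $U'$ of dimension $m$. By Lemma \ref{chainlemma}, $U_0:=U\cap U'$ has dimension $m-1$. It is adapted, with $U_0^\bot=U+U'$, and its core consists of a single alternating form on the plane $U_0^\bot/U_0$.

By Lemma \ref{decomplemma}, the block-diagonal changes of basis $I_{m-1}\oplus P\oplus I_{m-1}$, with $P\in\operatorname{SL}_2(\F)$, preserve $\calS$. One of them maps $U$ onto $U'$, so the two wings are equivalent. Theorem \ref{alttheo} is proved.

\end{document}
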